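\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\La}{\Lambda^{\alpha}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tF}{\widetilde F}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}

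\title[Blow-up for the primitive equations]{Blow-up of the velocity for the primitive equations with fractional horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, fractional dissipation, finite time blow-up, subcritical forces, Beltrami flows}

\begin{document}

\begin{abstract}
We consider the $3D$ primitive equations with horizontal dissipation $(-\Delta_H)^{\alpha/2}$. They are globally well-posed for $\alpha=2$, and their $2D$ counterpart is globally well-posed for all $\alpha\in(1,2]$. For every $\alpha\in(1,3/2)$ we construct a solution with smooth initial value whose velocity blows up in finite time, with a singularity of size $|x|^{-1/2}$. The external force is smooth before the blow-up time. Up to that time it belongs to spaces which are strictly subcritical for the scaling of the equations.
\end{abstract}

\maketitle

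\section{Introduction}

Large scale motions of the ocean and the atmosphere are described by the primitive equations, in which the vertical momentum equation is replaced by the hydrostatic balance. Their mathematical theory goes back to Lions, Temam and Wang \cite{LTW}. Its central result, due to Cao and Titi \cite{CT}, is the global existence of strong solutions in three dimensions for data of any size. An $L^p$-theory was developed in \cite{HK}. Giga, Gries, Hieber, Hussein and Kashiwabara \cite{GGHHK} extended it to Besov spaces and showed that the solutions become real analytic.

It is natural to ask how much dissipation this regularity requires. Cao, Li and Titi \cite{CLT} proved that the vertical viscosity can be dropped. Without horizontal viscosity the equations are ill-posed in Sobolev spaces \cite{Ren}, and inviscid solutions can develop singularities \cite{CINT,Wong}. Abdo, Lin and Tan \cite{ALT} therefore studied the horizontal dissipation $\La=(-\Delta_H)^{\alpha/2}$. In two dimensions they found ill-posedness for $\alpha<1$ and local well-posedness for $\alpha>1$. After intermediate results in \cite{ALT,TY}, Lin and Tan \cite{LT} obtained global well-posedness in the whole range $1<\alpha\le2$. Their argument uses the maximum principle for the vorticity, which is lost in three dimensions, see \cite[Section 4.1]{ALT}. To our knowledge, neither global regularity for large data nor blow-up was known in three dimensions for any $\alpha\in(1,2)$.

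The purpose of this article is to construct singular solutions in three dimensions for all $\alpha\in(1,3/2)$. The result has three features.

First, the \emph{velocity itself} becomes unbounded. At the blow-up time it has size $|x|^{-1/2}$, where $x$ is the horizontal variable. In particular, the $L^4$- and $L^6$-bounds underlying \cite{CT,HK,GGHHK} fail.

Second, the force is \emph{subcritical}. It is not smooth at the blow-up time, but it is a positive power better than the scaling of the equations demands. We show that forces of this class leave the $L^4$-norm bounded if $\alpha=2$, and also in both two-dimensional reductions of the system. Blow-up under forces of limited regularity was established for the hypodissipative Navier-Stokes equations by C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. For the Navier-Stokes equations with smooth forces see \cite{OAI,LR}. As in these works, we define the force as the residual of a constructed flow. Our mechanism is different and involves no oscillations. We do not obtain a smooth force, and the range $3/2\le\alpha<2$ remains open.

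Third, the mechanism is explicit and specific to the hydrostatic structure. The inviscid equations have helical steady states with an \emph{arbitrary} radial profile. We let this profile concentrate in a self-similar way. This requires a large force near the axis. We remove that force by slightly modifying the fluid which flows towards the axis, and the modification is found by solving an integral equation of Abel type. A related degeneracy, namely long waves of arbitrary shape on a swirling flow with linear vorticity function, is classical for rotating flows in pipes, see Long \cite{Long} and Grimshaw and Yi \cite{GY}.

The plan of the article is the following. Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:main} states the main results. The equations linearized at the helical flow are solved in Section~\ref{sec:lin}. Section~\ref{sec:wake} treats the thin wake which leaves the singular region along the bottom. The proofs of the main results are given in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} discusses the limits of the method.

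\section{Preliminaries}\label{sec:pre}

Let $\Omega=\T^2\times(0,\pi)$ with $\T^2=\R^2/\mathbb Z^2$. We denote by $x$ the horizontal and by $z$ the vertical variable, and by $|x|$ the distance to the origin. For the horizontal velocity $v\colon\Omega\to\R^2$ and the pressure $P\colon\T^2\to\R$ we consider
\begin{align}\label{eq:PE}
\left\{
\begin{array}{rll}
\partial_tv+v\cdot\nabla_Hv+w(v)\partial_zv+\La v+\nabla_HP&=f&\text{in }\Omega\times(0,T),\\
\dv_H\overline v&=0&\text{in }\T^2\times(0,T),
\end{array}\right.
\end{align}
where $\overline v$ is the vertical mean of $v$ and $w(v)=-\int_0^z\dv_Hv\,dz'$. Thus $w(v)=0$ at $z=0$ and $z=\pi$, and no other boundary condition is imposed. Any other depth and any other positive viscosity reduce to this case by rescaling $z$, $t$ and $v$. The equations are invariant under
\begin{equation}\label{eq:scaling}
v\mapsto\lambda^{\alpha-1}v(\lambda^\alpha t,\lambda x,z),\qquad f\mapsto\lambda^{2\alpha-1}f(\lambda^\alpha t,\lambda x,z).
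\end{equation}
The critical Lebesgue exponent is therefore $2/(\alpha-1)$. Unless stated otherwise,
\[
1<\alpha<\tfrac32,\qquad \kappa:=\tfrac{3}{2\alpha}-1\in(0,\tfrac12),\qquad 1\le p<\infty,\qquad X:=W^{1,p}(0,\pi).
\]

The construction is carried out for $x\in\R^2=\mathbb C$ and is periodized at the end. An \emph{axisymmetric field} has the form $V(r,z)\,x/r$, where $r=|x|$. Here $\Re V$ is the radial and $\Im V$ the azimuthal component. We identify the field with $V$. The operators $\nabla_H$, $\La$ and all $C^k$-norms refer to the field. We put
\[
\psi_V:=r\int_0^z\Re V\,dz',\qquad \Gamma_V:=r\Im V .
\]
The field is smooth if $rV$ is a smooth function of $(r^2,z)$ which vanishes at $r=0$. We call $\psi_V(r,\pi)$ the \emph{flux} of $V$. The constraint in \eqref{eq:PE} holds if the flux is zero. The nonlinearity in \eqref{eq:PE} is $Q(V,V)$, where
\[
Q(V,W):=\Re V\,\partial_rW-r^{-1}\partial_r\psi_V\,\partial_zW+ir^{-1}\Im V\;W .
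\]
For every real function $F(r)$ we have
\begin{equation}\label{eq:helical}
Q(Fe^{iz},Fe^{iz})=FF'e^{iz}(\cos z-i\sin z)=FF' .
\end{equation}
So $Fe^{iz}$ is a steady inviscid flow with zero flux and pressure $-F^2/2$. The fluid approaches the axis in the upper half of the layer and leaves it in the lower half. We write $\cL_FU:=Q(Fe^{iz},U)+Q(U,Fe^{iz})$. For real $\phi(r)$,
\begin{equation}\label{eq:comm}
\cL_F(\phi U)-\phi\,\cL_FU=\phi'F\big(U\cos z-ir^{-1}\psi_Ue^{iz}\big).
\end{equation}

Forces are measured pointwise in $x$ by
\[
[h](x):=\norm{h(x,\cdot)}_X+|x|\,\norm{\nabla_Hh(x,\cdot)}_X .
\]
For axisymmetric fields, $[V]\simeq\norm V_X+\norm{r\partial_rV}_X$. Such fields are odd in $x$, and every odd $C^1$-field satisfies
\begin{equation}\label{eq:odd}
[h](x)\le2|x|\sup_{|x'|\le|x|}\norm{\nabla_Hh(x',\cdot)}_X .
\end{equation}
With all norms taken in $z$, let
\[
|V|_0:=\sum_{k\le2}\norm{(r\partial_r)^kV}_{L^\infty},\qquad
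|V|_1:=|V|_0+\sum_{k\le2}\big(\norm{(r\partial_r)^k\partial_zV}_{L^p}+\norm{z(r\partial_r)^k\partial_z^2V}_{L^p}\big).
\]
Since $|(r\partial_r)^k\psi_V|\le Crz|V|_0$ for $k\le2$, the product rule gives
\begin{equation}\label{eq:bil}
[Q(V,W)]\le Cr^{-1}\big(|V|_0|W|_1+|V|_1|W|_0\big).
\end{equation}
For $h\in C^3_b(\R^2;X)$, $d>0$ and $k\in\{0,1\}$ we also have
\begin{equation}\label{eq:frac}
\norm{\nabla_H^k\La h(x)}_X\le C\sum_{j\le3}d^{j-k-\alpha}\sup_{|x'-x|\le d/2}\norm{\nabla_H^jh(x')}_X
+C\int_{|x'-x|\ge d/4}\frac{\norm{h(x')}_X}{|x-x'|^{2+\alpha+k}}\,dx' .
\end{equation}
This follows from the singular integral formula for $\La$ after splitting $h$ by a cut-off at scale $d$ around $x$. We fix a smooth $\beta\colon[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,1]$ and $\beta=0$ on $[2,\infty)$.

The blow-up profile is provided by the next lemma, which is proved in Section~\ref{sec:lin}.

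\begin{lemma}\label{lem:profile}
There is a smooth, real, $z$-independent axisymmetric field $\Phi(r)$ such that, with $G:=r\Phi$,
\begin{itemize}
\item[(a)] $G'/r=\dv_H\Phi>0$ on $[0,\infty)$;
\item[(b)] $|(r\partial_r)^k(\Phi-r^{-1/2})|\le C_kr^{-1/2-\alpha}$ for $r\ge1$ and all $k\ge0$;
\item[(c)] $S:=\frac1\alpha(r\partial_r+\frac12)\Phi+\La\Phi$ has compact support in $(0,\infty)$, and $\int_0^\infty SG\,dr=0$.
\end{itemize}
\end{lemma}

In particular, $G$ is a smooth function of $r^2$ with positive derivative, and $\Phi\simeq r(1+r)^{-3/2}$. We set
\begin{equation}\label{eq:core}
\tau:=T-t,\quad \ell_0:=\tau^{1/\alpha},\quad y_0:=r/\ell_0,\quad \delta_0:=\ell_0^{3/2}/\tau=\tau^\kappa,\quad F:=\ell_0^{-1/2}\Phi(y_0).
\end{equation}
Then $\ell_0$ is the radius of the core, $1/\delta_0$ is its Reynolds number, and
\begin{equation}\label{eq:Feq}
(\partial_t+\La)(Fe^{iz})=\delta_0\ell_0^{-2}S(y_0)e^{iz}.
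\end{equation}

\section{Main Results}\label{sec:main}

\begin{theorem}[Blow-up]\label{thm:main}
Let $1<\alpha<3/2$ and $1\le p<\infty$. Put $\eps:=c\,(3/2-\alpha)^3/p$, where $c>0$ is a sufficiently small absolute constant. Then there are $T,r_0,C>0$ and functions $v,P,f$, smooth on $[0,T)\times\overline\Omega$, which solve \eqref{eq:PE} and have the following properties.
\begin{itemize}
\item[(a)] For $0\le t<T$ and $x\in\T^2\setminus\{0\}$,
\[
\norm{f(t,x,\cdot)}_{W^{1,p}(0,\pi)}+|x|\,\norm{\nabla_Hf(t,x,\cdot)}_{W^{1,p}(0,\pi)}\le C\,(T-t)^{-1+\eps}\,|x|^{1-\alpha+\eps}.
\]
\item[(b)] For $0\le t<T$, $0<|x|\le r_0$ and $0\le z\le\pi$,
\[
\Big|v-Fe^{iz}\frac{x}{|x|}\Big|\le C\big(T-t+|x|^{3/2}\big)^{\kappa/3}F,
\qquad
|v|\simeq\frac{|x|}{\big(|x|+(T-t)^{1/\alpha}\big)^{3/2}} .
\]
\end{itemize}
Moreover, $\norm{v(t)}_{L^\infty(\Omega)}\simeq(T-t)^{-1/(2\alpha)}$.
\end{theorem}

With $\eps=0$ the bound in (a) would be invariant under \eqref{eq:scaling}. In terms of function spaces the theorem reads as follows.

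\begin{corollary}\label{cor:main}
Let $1<\alpha<3/2$. There are $q>1$, $s>2/(\alpha-1)$ and a smooth solution of \eqref{eq:PE} on $[0,T)$ with
\begin{equation}\label{eq:class}
f,\partial_zf\in L^q(0,T;L^s(\Omega)),\qquad \nabla_Hf\in L^q(0,T;L^{2s/(s+2)}(\Omega)),
\end{equation}
such that $\norm{v(t)}_{L^m(\Omega)}\to\infty$ as $t\to T$ for every $m\in[4,\infty]$. If $\alpha$ is sufficiently close to $1$, there is also a solution which blows up in this way and whose force lies in $L^q(0,T;C^{\gamma}(\overline\Omega))$ for some $q>1$ and $\gamma>0$.
\end{corollary}

The next statement shows that such forces do not cause this growth in the situations where the equations are known to be regular. Its proof uses standard arguments.

\begin{proposition}[A priori bounds]\label{prop:apriori}
Let $f$ satisfy \eqref{eq:class} with $q=1$ and some $s\in[4,\infty)$. Let $v$ be a smooth solution of \eqref{eq:PE} on $[0,T)$, where $0<\alpha\le2$ and $T<\infty$.
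\begin{itemize}
\item[(a)] If $\alpha=2$, then $v\in L^\infty(0,T;L^4(\Omega))$.
\item[(b)] If $v$ is independent of $z$, or independent of $x_2$, then $v\in L^\infty(0,T;L^s(\Omega))$.
\end{itemize}
\end{proposition}

\begin{remarks}
\begin{itemize}
\item[(a)] The force does not cancel the dissipation. For $|x|\simeq\ell_0$ the dissipative term has size $\tau^{-1}\ell_0^{-1/2}$, and the bound in Theorem~\ref{thm:main}(a) is smaller by a factor less than $\delta_0=\tau^\kappa$. The solution of the linear problem with the force from \eqref{eq:class} stays bounded in the subcritical space $L^s(\Omega)$.
\item[(b)] The norms in \eqref{eq:class} become arbitrarily small if the initial time is taken close to $T$.
\item[(c)] By the energy equality, $v\in L^\infty(0,T;L^2(\Omega))$ and $\Lambda^{\alpha/2}v\in L^2(0,T;L^2(\Omega))$.
\end{itemize}
\end{remarks}

\section{Linear Theory}\label{sec:lin}

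Let $\Phi$ and $G$ be as in Lemma~\ref{lem:profile}, and write $\cL=\cL_\Phi$. The map
\[
(r,z)\mapsto(\xi,\Psi):=(G(r)\cos z,\;G(r)\sin z)
\]
is a diffeomorphism from $(0,\infty)\times[0,\pi]$ onto the closed upper half plane without the origin. It straightens the streamlines of $\Phi e^{iz}$, since
\[
\cT:=\Psi_z\partial_r-\Psi_r\partial_z=GG'\,\partial_\xi .
\]
Given a field $U$, write $\psi=\psi_U$, $\Gamma=\Gamma_U$ and
\[
a:=\Gamma-\psi,\qquad b:=\psi_{zz}+\Gamma,\qquad B:=r^{-2}(\xi\psi_z+\Psi\Gamma)=\Phi\Re(e^{-iz}U).
\]
From the definition of $Q$,
\[
Q(U,U)=\tfrac12\partial_r|U|^2-r^{-2}(\psi_r\psi_{zz}+\Gamma\Gamma_r)+ir^{-2}(\psi_z\Gamma_r-\psi_r\Gamma_z).
\]
We linearize this expression at $\psi=\Gamma=\Psi$, and we differentiate $B$. This gives
\begin{equation}\label{eq:lin}
\Im\cL U=\frac{\cT a}{r^2},\qquad \Re\cL U=B_r-\frac{\Psi_rb+\Psi a_r}{r^2},\qquad B_z=\frac{\Psi_zb+\Psi a_z}{r^2}.
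\end{equation}
Conversely, $U=(\psi_z+i(\psi+a))/r$ is recovered from
\begin{equation}\label{eq:ode}
\psi_{zz}+\psi=b-a,\qquad \psi(r,0)=0,\qquad G\,\psi_z(r,0)=r^2B(r,0).
\end{equation}
The function $\Psi_z=G\cos z$ has only a simple zero, so the last identity in \eqref{eq:lin} determines $b$ from $(a,B)$. Hence
\begin{equation}\label{eq:det}
\text{on compact intervals of $r>0$, $U$ depends linearly and $C^\infty$-continuously on $(a,B)$.}
\end{equation}

We first show that any flux can be produced by a solution of the homogeneous equation. This amounts to solving Schl\"omilch's integral equation, see \cite[Chapter XI]{WW}. Let $\norm H_{m,k}:=\max_{n\le k}\sup_s(1+s)^{n-m}|H^{(n)}(s)|$.

\begin{lemma}\label{lem:control}
Let $1<R\le\infty$ and let $H$ be smooth on $[0,G(R))$ with $H(0)=0$. There is a smooth axisymmetric field $\cC H$ on $\{r<R\}$ with $\cL\,\cC H=0$ and with flux $-H(G(r))$. It is linear in $H$, and its values for $r<R'$ depend only on $H$ on $[0,G(R'))$. For $m\ge1$, uniformly in $R$,
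\begin{align*}
\norm{\cC H}_{C^k(r\le1)}&\le C_{k,m}\norm H_{m,k+2},\\
|(r\partial_r)^k\partial_z^j\,\cC H|&\le C_{j,k,m}\norm H_{m,k+j+1}\,r^{-1}G^{m+(j-1)_+}\qquad(r\ge1).
\end{align*}
\end{lemma}

\begin{proof}
Put
\[
A(s):=\frac1\pi\int_0^{\pi/2}H(s\sin\varphi)\,d\varphi,\qquad a:=A(\Psi),\qquad b:=-\Psi A'(\Psi),
\]
and define $\cC H$ by \eqref{eq:ode} with $B(r,0)=0$. By \eqref{eq:lin} we get $B_z=0$, hence $B=0$ and $\cL\,\cC H=0$. The functions $\psi$ and $\Gamma$ are smooth in $(r^2,z)$ and vanish at $r=0$. This gives smoothness and the first estimate. The flux is
\[
\psi(r,\pi)=\int_0^\pi(b-a)\sin z\,dz=-\int_0^\pi(sA)'(G\sin z)\,\sin z\,dz .
\]
For $H=s^n$ it equals $-\frac2\pi(n+1)w_nw_{n+1}G^n$, where $w_n=\int_0^{\pi/2}\sin^n\varphi\,d\varphi$. This is $-G^n$ by Wallis' identity. The general case follows from the density of polynomials in $C^1$ on compact intervals.

Since $\sin\varphi/(1+s\sin\varphi)\le1/(1+s)$, we have $\norm A_{m,k}\le\norm H_{m,k}$. On functions of $\Psi$, the operator $r\partial_r$ acts as $(rG'/G)\Psi\partial_\Psi$ and preserves bounds of this type. Finally $|\partial_z^jA(\Psi)|\le C\norm H_{m,j}G^{\max(m,j)}$ for $r\ge1$, and the same holds for $(sA)'$ with one more derivative of $H$. Together with \eqref{eq:ode} this proves the second estimate.
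\end{proof}

\begin{proposition}\label{prop:lin}
Let $g$ be a smooth axisymmetric field supported in $\{1/K\le r\le K\}$, where $K\ge2$. There are smooth axisymmetric fields $U,\widehat U$ and a smooth radial function $\widehat P$, vanishing for $r\ge1$, such that
\[
\cL U+\partial_r\widehat P=\cL\widehat U+\partial_r\widehat P=g .
\]
They depend linearly on $g$, do not depend on $K$, and have the following properties.
\begin{itemize}
\item[(a)] Assume $\Im g=0$ at $z=0$ and $z=\pi$. Then there are smooth functions $a_*,\chi_*$ on $[0,\infty)$, vanishing on $[G(K),\infty)$, such that for $r\ge K$ the pair $(a,B)$ of $U$ equals $(a_*(\Psi),\chi_*(\Psi))$ if $z\le\pi/2$, and $(0,0)$ if $z\ge\pi/2$. Moreover,
\[
a_*(0)=0,\qquad \int_0^\infty\chi_*\,ds=\int_0^\infty\!\!\int_0^\pi G\Re(e^{-iz}g)\,dz\,dr .
\]
\item[(b)] The flux of $\widehat U$ is zero. There are exponents $N_k$, depending only on $k$, such that
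\begin{align*}
\norm{\widehat U}_{C^k(r\le R)}&\le C_k(KR)^{N_k}\norm g_{C^{N_k}}&&(R\ge1),\\
|(r\partial_r)^k\partial_z^j\widehat U|&\le C_kK^{N_k}\norm g_{C^{N_k}}\,r&&(r\ge1,\ j\le1).
\end{align*}
\end{itemize}
\end{proposition}

\begin{proof}
We solve
\[
\cT a=r^2\Im g,\qquad \cT\cB=\xi\Re g+\Psi\Im g
\]
by integrating in $\xi$ from $-\infty$. The solutions are smooth on the closed half plane, because $g$ vanishes near the origin. We subtract a constant from $a$ so that $a$ vanishes at the origin. The one-form $r^2(d\cB-\Re g\,dr)-\Psi\,da$ annihilates $\cT$. So does $d\Psi$, which does not vanish for $r>0$. Hence there is a smooth function $b$ with
\begin{equation}\label{eq:form}
r^2(d\cB-\Re g\,dr)-\Psi\,da=b\,d\Psi .
\end{equation}
Define $U$ by \eqref{eq:ode} with $B(r,0)=(1-\beta(2r))\cB(r,0)$. The $dz$-component of \eqref{eq:form} and \eqref{eq:lin} give $B_z=\cB_z$. Thus $\widehat P:=\cB-B=\beta(2r)\cB(r,0)$ is independent of $z$. The $dr$-component of \eqref{eq:form} and the equation for $a$ now give $\cL U+\partial_r\widehat P=g$.

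On each of the sets $\{r\le1/K\}$, $\{r\ge K,\ z\le\pi/2\}$ and $\{r\ge K,\ z\ge\pi/2\}$, the functions $a$ and $\cB$ depend only on $\Psi$. There
\begin{equation}\label{eq:bfree}
b=r^2\cB'(\Psi)-\Psi a'(\Psi).
\end{equation}
They are constant on the third set and wherever $\Psi\ge G(K)$. On the first set, \eqref{eq:bfree} shows that $\psi$ and $\Gamma$ are smooth in $(r^2,z)$ and vanish at $r=0$. Hence $U$ is smooth. The function $\widehat P$ is constant near $r=0$.

Under the assumption of (a), $a$ vanishes on $\{\Psi=0\}$ and no constant has been subtracted. The formula for $\int\chi_*$ follows from $d\xi\,d\Psi=GG'\,dr\,dz$. This proves (a).

For (b), put $\widehat U:=U+\cC H$, where $H(G(r))$ is the flux of $U$. We write $h_1\prec h_2$ if $|h_1|\le CK^N\norm g_{C^N}h_2$, with $N$ depending only on the number of derivatives in $h_1$. We have $G\simeq r^2$, $G'\simeq r$ for $r\le1$ and $G\simeq r^{1/2}$, $G'\simeq r^{-1/2}$ for $r\ge1$. So on $\{1/K\le r\le K\}$ the derivatives of the change of variables, of its inverse and of $1/(GG')$ are bounded by fixed powers of $K$. Therefore all $(\xi,\Psi)$-derivatives of $a$ and $\cB$ are $\prec1$. By \eqref{eq:form}, \eqref{eq:bfree} and \eqref{eq:ode}, the first estimate in (b) holds for $U$.

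For $r\ge1$ the same formulas give $(r\partial_r)^k(b-a)\prec r^2$, $(r\partial_r)^ka\prec1$ and $(r\partial_r)^k\partial_za\prec G$. Hence $(r\partial_r)^k\partial_z^j\psi\prec r^2$ for $j\le2$, which yields the second estimate for $U$. It also shows $\norm H_{4,k}\prec1$, since $r^2\simeq G^4$ for $r\ge1$. Lemma~\ref{lem:control} with $m=4$ gives both estimates for $\cC H$.
\end{proof}

We apply Proposition~\ref{prop:lin}(a) to $g=-Se^{iz}$, with some fixed $K=K_1$. We call the resulting field and pressure $U_1$ and $P_1$. From now on $a_*$ and $\chi_*$ refer to $U_1$, and $\gamma_*:=G(K_1)$. By Lemma~\ref{lem:profile}(c),
\begin{equation}\label{eq:U1}
\cL U_1+\partial_rP_1=-Se^{iz},\qquad a_*(0)=0,\qquad \int_0^\infty\chi_*\,ds=0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Call a smooth function $G_0$ on $[0,\infty)$ admissible if $G_0=0$ on $[0,1]$, $G_0'>0$ on $(1,\infty)$, $G_0'/r$ is nondecreasing near $r=1$, and $G_0=r^{1/2}$ for large $r$. Put $\Phi_0=G_0/r$ and
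\[
S_0:=(r\partial_r+\tfrac12)\Phi_0=G_0'-\frac{G_0}{2r}\in C_c^\infty((0,\infty)).
\]
Then
\[
\int_0^\infty S_0G_0\,dr=\frac12\int_0^\infty\Big(1-\frac{G_0^2}{r}\Big)dr .
\]
This is positive for an admissible $G_0^+\le r^{1/2}$. It is negative for an admissible $G_0^-$ with $G_0^-(2)=3$ and $G_0^-\ge r^{1/2}$ on $[2,\infty)$, because $4-9\log2<0$. We let $G_0$ run through the convex combinations of $G_0^+$ and $G_0^-$. These are admissible, and all statements below are uniform in this family.

Let $S_t:=e^{-t\La}S_0$, which is a real axisymmetric field. For $0\le t\le1$,
\begin{equation}\label{eq:St}
|\nabla_H^kS_t|+|\nabla_H^k\partial_tS_t|\le C_k(1+r)^{-2-\alpha-k}.
\end{equation}
Indeed, the Fourier transforms of $S_t-S_0$ and $\partial_tS_t$ decrease rapidly with all derivatives. Near the origin their derivatives of order $j$ are $O(|\cdot|^{\alpha-j})$. A dyadic decomposition then gives \eqref{eq:St}. For $0\le\nu\le1$ put
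\[
\Phi_\nu(r):=\int_0^1s^{-1/2}S_{t(s)}(sr)\,ds,\qquad t(s):=\frac\nu\alpha(1-s^\alpha).
\]
This is a smooth field. It equals $\Phi_0$ for $\nu=0$, and $\Phi_\nu\to\Phi_0$ in $C^1$ as $\nu\to0$. Integrating $\partial_s\big(s^{1/2}S_{t(s)}(sr)\big)$ over $(0,1)$ we find
\begin{equation}\label{eq:Phinu}
(r\partial_r+\tfrac12)\Phi_\nu+\nu\La\Phi_\nu=S_0 .
\end{equation}
Let $c_\nu:=\int_0^\infty s^{-1/2}S_{t(0)}(s)\,ds$, so that $c_\nu\to1$ as $\nu\to0$. Then
\[
\Phi_\nu-c_\nu r^{-1/2}=\int_0^1s^{-1/2}\big(S_{t(s)}-S_{t(0)}\big)(sr)\,ds-\int_1^\infty s^{-1/2}S_{t(0)}(sr)\,ds .
\]
By \eqref{eq:St}, this difference and its $(r\partial_r)$-derivatives are bounded for $r\ge1$ by a multiple of
\[
\int_0^1s^{\alpha-1/2}(1+sr)^{-2-\alpha}\,ds+r^{-2-\alpha}\lesssim r^{-1/2-\alpha}.
\]

The function $D_\nu:=\dv_H\Phi_\nu$ tends to zero at infinity and solves
\[
(r\partial_r+\tfrac32)D_\nu+\nu\La D_\nu=\dv_HS_0=(r\partial_r+\tfrac32)D_0 .
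\]
The right-hand side is nonnegative outside a compact interval $J\subset(1,\infty)$. We fix $\nu>0$ small. Then $D_\nu>0$ on $J$, since $D_0>0$ there. Suppose that $D_\nu$ were not positive everywhere. It would attain a nonpositive minimum at a point outside $J$. At this point $\nabla_HD_\nu=0$ and $\La D_\nu<0$, which contradicts the equation. Hence $D_\nu>0$.

For small $\nu$ we have $c_\nu>0$, and $\int_0^\infty S_0\Phi_\nu\,r\,dr$ has opposite signs for $G_0^+$ and $G_0^-$. By continuity the integral vanishes for one convex combination. For this choice put $\Phi(r):=c_\nu^{-1}\lambda^{1/2}\Phi_\nu(\lambda r)$ with $\lambda^\alpha=\nu/\alpha$. In view of \eqref{eq:Phinu}, $\Phi$ has all the stated properties.
\end{proof}

\section{Nonlinear transport of the wake}\label{sec:wake}

The field $\delta_0\ell_0^{-1/2}U_1(y_0,z)$ removes the right-hand side of \eqref{eq:Feq}. Away from the core it is concentrated in a thin layer at the bottom, which we call the wake. Relative to $F$ the wake grows with $r$, and the steady linear approximation is not accurate enough there. In this section we replace it by a time-dependent nonlinear one.

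A particle with speed $r^{-1/2}$ needs the time $\frac23r^{3/2}$ to reach the radius $r$. This suggests the following delayed versions of the scales \eqref{eq:core}:
\[
\vt:=\tau+\tfrac23r^{3/2},\quad \ell:=\vt^{1/\alpha},\quad y:=r/\ell,\quad \delta:=\vt^\kappa,\quad \tF:=\ell^{-1/2}\Phi(y).
\]
We further put $\rho:=\delta y=\ell^{1/2}r/\vt$ and $\mu:=\vt^{-1}r^{1-\alpha}$. Thus $\rho$ is the relative size of the wake, and $\mu$ is the size of a scaling critical force. We have
\begin{equation}\label{eq:scales}
\delta y^{3/2}=\frac{r^{3/2}}{\vt}\le\frac32,\qquad \rho\lesssim y^{-1/2},\qquad \rho\lesssim\delta^{1/3},\qquad \mu=r^{-2}\delta^2y^{3-\alpha}.
\end{equation}
For $r\le3\tau^{2/3}$ the delayed scales are comparable to those in \eqref{eq:core}. For $r\ge\tau^{2/3}$ we have $\vt\simeq r^{3/2}$ and $y\simeq r^{-\kappa}$.

Fix $Y\ge K_1$ with $G(Y)\ge4\gamma_*$. We work in the region $\{y\ge Y,\ \vt\le\vt_0\}$, where $\vt_0$ is small. We choose $r_0<1/8$ small, and then $T$ small with $3T^{2/3}\le r_0$. The region then contains all points with $\tau\le T$, $r\le2r_0$ and $y_0\ge2Y$.

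Let $m$ be a product of powers of $r$ and $\vt$. We write $h=\cO(m)$ if $h$ and all its iterated derivatives with respect to $r\partial_r$, $\vt\partial_t$ and $y^{-1/2}\partial_z$ are bounded by multiples of $m$. By Lemma~\ref{lem:profile}(b),
\begin{equation}\label{eq:Ft}
\tF=r^{-1/2}\big(1+\cO(y^{-\alpha})\big),\qquad \partial_t\tF=\cO(r^{-1/2-\alpha}).
\end{equation}

\begin{proposition}\label{prop:wake}
In the above region there are a smooth axisymmetric field $W$ and a layer $\Sigma=\{0\le z\le z_1(t,r)\}$, with $z_1\simeq y^{-1/2}$, such that the following holds.
\begin{itemize}
\item[(a)] $W=\cO(\rho r^{-1/2})$ in $\Sigma$, and $W=e^{iz}\cO(\delta r^{-1/2})$ outside $\Sigma$.
\item[(b)] The flux of $W$ is $\cO(\delta r^{1/2})$.
\item[(c)] The field $E:=\partial_tW+\cL_{\tF}W+Q(W,W)$ is $\cO(\mu y^{-1/2})$ in $\Sigma$, and $e^{iz}\cO(\mu y^{-1/2})$ outside $\Sigma$.
\item[(d)] For $2Y\le y_0\le5Y$, the difference $\ell_0^{1/2}W-\delta_0U_1(y_0,z)$ and all its derivatives in $(\log\tau,y_0,z)$ are $O(\delta_0^2)$.
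\end{itemize}
The coefficients of $e^{iz}$ in (a) and (c) do not depend on $z$.
\end{proposition}

\begin{proof}
We construct $V^\sharp=\tF e^{iz}+W$. In the layer we use its angular momentum $\Gamma\in[0,2\gamma_*\ell^{1/2}]$ as vertical coordinate. For functions of $\Gamma$, the notation $\cO$ refers to $\ell^{1/2}\partial_\Gamma$ in place of $y^{-1/2}\partial_z$. For two unknown functions $\chi$ and $\sigma$ we put
\[
u_0:=\Big(\tF^2-\frac{\Gamma^2}{r^2}\Big)^{1/2},\quad u:=(u_0^2+2\chi)^{1/2},\quad Z_0:=\int_0^\Gamma\frac{d\Gamma'}{ru_0},\quad Z:=\int_0^\Gamma\frac{1+\sigma}{ru}\,d\Gamma'.
\]
The choice of $Y$ gives $\Gamma\le r\tF/2$. Hence $u_0\simeq r^{-1/2}$, $u_0=r^{-1/2}(1+\cO(y^{-1}))$, and
\begin{equation}\label{eq:Z0}
Z_0=\arcsin\frac{\Gamma}{r\tF},\qquad u_0+\frac{i\Gamma}{r}=\tF e^{iZ_0}.
\end{equation}

\textbf{Step 1.} We choose $\chi$ and $\sigma$ such that
\[
e_1:=\partial_t(u-u_0)+\partial_r\chi,\qquad e_2:=\partial_t\Big(\frac{1+\sigma}{u}-\frac1{u_0}\Big)+\partial_r\sigma
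\]
are small. In this step we use $(r,\vt,\Gamma)$ as independent variables. Then $\partial_t$ becomes $-\partial_\vt$ and $\partial_r$ becomes $\partial_r+r^{1/2}\partial_\vt$. By \eqref{eq:scales} this does not change the meaning of $\cO$. We obtain
\begin{align*}
e_1&=\partial_r\chi-\partial_\vt\cA(\chi),&\cA(\chi)&:=u-u_0-r^{1/2}\chi,\\
e_2&=\partial_r\sigma-\partial_\vt\cM(\sigma),&\cM(\sigma)&:=u^{-1}-u_0^{-1}+(u^{-1}-r^{1/2})\sigma .
\end{align*}
Let $\cI h:=\int_{Y\ell}^r\partial_\vt h\,dr'$. If $rm$ contains $r$ to a positive power, then $\cI$ maps $\cO(m)$ to $\cO(rm/\vt)$. The terms coming from derivatives of the lower limit obey the same bound, because $rm$ increases with $r$.

Recall that $\rho$ is small. If $\chi,\chi'=\cO(\rho/r)$, then
\begin{equation}\label{eq:lip}
u^{-1}-r^{1/2}=\cO(\ell^{1/2}),\qquad \cA(\chi)-\cA(\chi')=\cO(\ell^{1/2})\,(\chi-\chi'),
\end{equation}
because $r^{1/2}(y^{-1}+\rho)\lesssim\ell^{1/2}$. Define
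\[
\chi_0:=\vt^{-1}\ell^{1/2}\chi_*(\Gamma\ell^{-1/2})=\cO(\rho/r),\qquad \chi_{n+1}:=\chi_0+\cI\cA(\chi_n).
\]
Since $\cA(0)=0$ and $\ell^{1/2}r/\vt=\rho$, induction gives $\chi_{n+1}-\chi_n=\cO(\rho^{n+2}/r)$ for $n\le2$. We take $\chi:=\chi_2$. Then
\begin{equation}\label{eq:invu}
u^{-1}-u_0^{-1}=-\frac{2\chi}{uu_0(u+u_0)}=-r^{3/2}\chi_0+\cO(\ell^{1/2}\rho)=\cO(r^{1/2}\rho).
\end{equation}
With this $u$ define
\[
\sigma_0:=-\delta\,a_*'(\Gamma\ell^{-1/2}),\qquad \sigma_{n+1}:=\sigma_0+\cI\cM(\sigma_n).
\]
By \eqref{eq:lip} and \eqref{eq:invu} we get $\sigma_{n+1}-\sigma_n=\cO(\rho^{n+2}y^{1/2})$. In particular $\sigma_n=\cO(\rho)$. We take $\sigma:=\sigma_2$. Both $\chi$ and $\sigma$ vanish for $\Gamma\ge\gamma_*\ell^{1/2}$, and
\begin{equation}\label{eq:e12}
e_1=\partial_r(\chi_2-\chi_3)=\cO(\rho^4r^{-2}),\qquad e_2=\partial_r(\sigma_2-\sigma_3)=\cO(\rho^4y^{1/2}r^{-1}).
\end{equation}

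The integrals over the whole layer are smaller than these pointwise bounds suggest. By \eqref{eq:U1}, $\int\chi_0\,d\Gamma=\int\sigma_0\,d\Gamma=0$. So \eqref{eq:lip} and \eqref{eq:invu} give $\int\cM(\sigma_n)\,d\Gamma=\cO(\ell\rho)=\cO(\delta r)$. Consequently
\begin{equation}\label{eq:moments}
J:=\int\sigma\,d\Gamma=\cO(\delta r^{1/2}),\qquad \zeta:=\frac1r\int\big(\cM(\sigma)+r^{1/2}\sigma\big)\,d\Gamma=\cO(\delta).
\end{equation}

\textbf{Step 2.} We define $W$ and prove (a) and (b). We have $y^{1/2}Z=\cO(1)$ and $\ell^{1/2}\partial_\Gamma(y^{1/2}Z)\simeq1$. So $z=Z(t,r,\Gamma)$ is a change of variables under which the two meanings of $\cO$ agree. Let $\Sigma$ be its range, and put $V^\sharp:=u+i\Gamma/r$ in $\Sigma$.

For $\Gamma\ge\gamma_*\ell^{1/2}$ we have $Z=Z_0+\zeta$, and hence $V^\sharp=\tF e^{i(z-\zeta)}$ by \eqref{eq:Z0}. We extend $V^\sharp$ up to $z=\pi$ by this formula. Then
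\begin{equation}\label{eq:psisharp}
\psi_{V^\sharp}=\int_0^\Gamma(1+\sigma)\,d\Gamma'\ \text{ in }\Sigma,\qquad \psi_{V^\sharp}=J+r\tF\sin(z-\zeta)\ \text{ outside }\Sigma .
\end{equation}
In $\Sigma$ we have $W=u-u_0+\tF(e^{iZ_0}-e^{iZ})$ and $Z-Z_0=\cO(\rho y^{-1/2})$. Outside $\Sigma$ we have $W=\tF e^{iz}(e^{-i\zeta}-1)$. This proves (a). The flux of $W$ is $J+r\tF\sin\zeta$, so (b) follows from \eqref{eq:moments}.

\textbf{Step 3.} We prove (c). By \eqref{eq:helical},
\[
E=\partial_tV^\sharp+Q(V^\sharp,V^\sharp)-\tF\partial_r\tF-\partial_t\tF\,e^{iz}.
\]
In the variables $(t,r,\Gamma)$, the material derivative along $V^\sharp$ has the form $\partial_t+u\partial_r+\dot\Gamma\partial_\Gamma$. Applied to $Z$ it gives the vertical velocity, which is $u\partial_rZ-r^{-1}\partial_r\psi_{V^\sharp}$ in these variables. Hence
\[
\dot\Gamma\,\partial_\Gamma Z=-\partial_tZ-\frac1r\partial_r\psi_{V^\sharp}=-\partial_tZ_0-\frac1r\int_0^\Gamma e_2\,d\Gamma' .
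\]
Moreover,
\[
(\partial_t+u\partial_r)V^\sharp+\frac{i\Gamma}{r^2}V^\sharp=\partial_tu+u\partial_ru-\frac{\Gamma^2}{r^3}=\tF\partial_r\tF+\partial_tu_0+e_1 .
\]
By \eqref{eq:Z0}, $\partial_tu_0=(\partial_t\tF+i\tF\partial_tZ_0)e^{iZ_0}$. Therefore, in $\Sigma$,
\[
E=\partial_t\tF\,(e^{iZ_0}-e^{iZ})-\partial_tZ_0\,\big(\partial_zV^\sharp-i\tF e^{iZ_0}\big)+e_1-\frac{\partial_zV^\sharp}{r}\int_0^\Gamma e_2\,d\Gamma' .
\]
By \eqref{eq:Ft} and \eqref{eq:Z0} we have $\partial_tZ_0=\cO(y^{-1/2}r^{-\alpha})$. By (a) we have $\partial_zV^\sharp-i\tF e^{iZ_0}=\cO(\rho y^{1/2}r^{-1/2})$, and so $\partial_zV^\sharp=\cO(r^{-1/2})$. With \eqref{eq:e12} it follows that $E=\cO(\rho r^{-1/2-\alpha})+\cO(\rho^4r^{-2})$. By \eqref{eq:scales},
\[
\rho r^{-1/2-\alpha}=\mu y^{-1/2},\qquad \rho^4r^{-2}\lesssim\delta^2yr^{-2}=\mu y^{\alpha-2}\le\mu y^{-1/2}.
\]
This proves (c) in $\Sigma$. Outside $\Sigma$, a direct computation with \eqref{eq:psisharp} gives
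\[
e^{-iz}E=\partial_t\tF\,(e^{-i\zeta}-1)-i\tF e^{-i\zeta}\big(\partial_t\zeta+r^{-1}\partial_rJ\big).
\]
The last bracket equals $r^{-1}\int e_2\,d\Gamma$, so the same bound holds.

\textbf{Step 4.} We prove (d). For $2Y\le y_0\le5Y$ write $\ell_0^{1/2}W=\delta_0\widehat W(t,y_0,z)$. In this step $O(\cdot)$ includes all derivatives in $(\log\tau,y_0,z)$. We have $\vt=\tau(1+O(\delta_0))$ and $\widehat W=O(1)$. By Step 1, $\ell_0(\chi-\chi_0)$, $\sigma-\sigma_0$ and $\ell_0^{-1/2}J$ are $O(\delta_0^2)$. In $\Sigma$,
\[
\Gamma_W-\psi_W=-\int_0^\Gamma\sigma\,d\Gamma',\qquad 2\tF\Re(e^{-iz}W)+|W|^2=2\chi,\qquad \Gamma\ell^{-1/2}=G(y_0)\sin z+O(\delta_0).
\]
Outside $\Sigma$ the first two right-hand sides are replaced by $-J$ and $0$. Comparing with Proposition~\ref{prop:lin}(a), we see that the pairs $(a,B)$ of $\widehat W$ and $U_1$ differ by $O(\delta_0)$. Hence $\widehat W-U_1=O(\delta_0)$ by \eqref{eq:det}.
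\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Put $\theta:=(3/2-\alpha)/p$, so that $\theta\le3/2-\alpha$ and $\theta\le1/(2p)$. Constants may depend on $\alpha$, $p$ and $r_0$, but not on $t$. We decrease $T$ whenever necessary.

\subsection{The first approximation}

For $r\le2r_0$ we glue the inner solution to the wake:
\[
U^w:=\beta\Big(\frac{y_0}{2Y}\Big)\,\delta_0\ell_0^{-1/2}U_1(y_0,z)+\Big(1-\beta\Big(\frac{y_0}{2Y}\Big)\Big)W,\qquad P^w:=\delta_0\ell_0^{-1}P_1(y_0).
\]
Let $h(t,r)$ be the flux of $U^w$. For $r<3\tau^{2/3}$ write $h=\delta_0\ell_0^{1/2}H(t,G(y_0))$. Then $H$ is smooth and $H(t,0)=0$. By Proposition~\ref{prop:wake}(b), all the norms $\norm{(\tau\partial_t)^jH}_{1,k}$ are bounded uniformly in $t$. We cancel the flux by
\[
U^c:=\beta\big(r\tau^{-2/3}\big)\,\delta_0\ell_0^{-1/2}(\cC H)(y_0,z)-\Big(1-\beta\big(r\tau^{-2/3}\big)\Big)\frac{h}{\pi r}.
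\]
Thus $U:=U^w+U^c$ is a smooth axisymmetric field with zero flux. Lemma~\ref{lem:control} with $m=1$ and Proposition~\ref{prop:wake}(b) give
\begin{equation}\label{eq:Uc}
|(r\partial_r)^k(\vt\partial_t)^n\partial_z^jU^c|\lesssim\delta r^{-1/2}y^{(j-1)_+/2}\qquad(y_0\ge4Y).
\end{equation}
By \eqref{eq:helical} and \eqref{eq:Feq}, the residual of $Fe^{iz}+U$, apart from the dissipation of $U$, is
\[
R:=\partial_tU+\cL_FU+Q(U,U)+\partial_rP^w+\delta_0\ell_0^{-2}S(y_0)e^{iz}.
\]
Let $d:=r+\ell_0$ and $\omega:=\vt^{-1}(1+y)^{-\theta}$. We call $(\log\tau,x/\ell_0,z)$ the \emph{core variables}.

\begin{lemma}\label{lem:first}
\begin{itemize}
\item[(a)] For $r\le2r_0$ we have $|U|\lesssim\delta^{1/3}F$ and
\[
\norm{\nabla_H^kU}_X\lesssim\omega d^{1-k}\quad(k\le3),\qquad \norm{\nabla_H^kR}_X\lesssim\omega d^{1-\alpha-k}\quad(k\le1).
\]
\item[(b)] For $r\le\tau^{2/3}$, the derivatives of order $k$ in the core variables of $\delta_0^{-1}\ell_0^{1/2}U$ and of $\delta_0^{-2}\ell_0^2R$ are bounded by $C_k(1+y_0)^{N_k}$, where $N_k$ depends only on $k$.
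\end{itemize}
\end{lemma}

\begin{proof}
Let $y_0\le5Y$. By Proposition~\ref{prop:wake}(d), $\ell_0^{1/2}U=\delta_0(U_1+\cC H)+O(\delta_0^2)$, with all derivatives in the core variables. By \eqref{eq:U1} and $\cL\,\cC H=0$, the terms of order $\delta_0\ell_0^{-2}$ in $R$ cancel. All other terms are $O(\delta_0^2\ell_0^{-2})$, since $\tau^{-1}=\delta_0\ell_0^{-3/2}$. As $\delta_0\ell_0^{-1/2}=\tau^{-1}\ell_0$ and $\delta_0^2\ell_0^{-2}=\tau^{-1}\ell_0^{1-\alpha}$, both assertions hold in this region. For the bound on $|U|/F$ we use that $U$ vanishes on the axis.

Let $y_0\ge4Y$. Then $U=W+U^c$ and
\begin{equation}\label{eq:R}
R=E+\cL_{F-\tF}W+\big(\partial_tU^c+\cL_FU^c\big)+\big(Q(W,U^c)+Q(U^c,W)+Q(U^c,U^c)\big).
\end{equation}
The layer $\Sigma$ has thickness $\simeq y^{-1/2}$. Hence Proposition~\ref{prop:wake}(a) and \eqref{eq:Uc} give
\[
|W|_0\lesssim\frac{\delta y}{r^{1/2}},\qquad |W|_1\lesssim\frac{\delta y^{3/2-1/(2p)}}{r^{1/2}},\qquad |U^c|_0\lesssim\frac{\delta}{r^{1/2}},\qquad |U^c|_1\lesssim\frac{\delta y^{1/2}}{r^{1/2}} .
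\]
The same bounds hold after applying any power of $r\partial_r$. Since $\delta y^{3/2}r^{-1/2}=r/\vt$, the assertions on $U$ follow.

We estimate the four terms in \eqref{eq:R}. By Proposition~\ref{prop:wake}(c), $[E]\lesssim\mu y^{-1/(2p)}$.

The functions $F$ and $\tF$ are values of the same self-similar function at two times which differ by $\frac23r^{3/2}$. By Lemma~\ref{lem:profile}(b),
\[
|(r\partial_r)^k(F-\tF)|\lesssim r^{1-\alpha}=\delta y^{3/2-\alpha}r^{-1/2}.
\]
So \eqref{eq:bil} and \eqref{eq:scales} give $[\cL_{F-\tF}W]\lesssim\mu y^{-1/(2p)}$.

By \eqref{eq:Uc}, $[\partial_tU^c]\lesssim\delta r^{-1/2}\vt^{-1}=r^{-2}\delta^2y^{3/2}$. The field $\cL_FU^c$ vanishes for $r\le\tau^{2/3}$. For $r\ge\tau^{2/3}$ we use \eqref{eq:comm} for the first part of $U^c$, and \eqref{eq:bil} for the second part, which is independent of $z$. This gives $[\cL_FU^c]\lesssim\delta r^{-2}\simeq r^{-2}\delta^2y^{3/2}$.

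By \eqref{eq:bil}, the quadratic terms are also bounded by a multiple of $r^{-2}\delta^2y^{3/2}=\mu y^{\alpha-3/2}$. Altogether $[R]\lesssim\mu y^{-\theta}$, which proves (a).

For $r\le\tau^{2/3}$ we have $\tau\simeq\vt$, and hence $F-\tF=\cO(r^{1-\alpha})$. The bounds used above for $E$, $W$, $U^c$ and $F-\tF$ then persist under any number of derivatives in the core variables, at the cost of at most a factor $y^{1/2}$ per derivative. This proves (b).
\end{proof}

Let $\phi_0:=\beta(r/r_0)$. Let $f_1$ be the force in \eqref{eq:PE}, posed for $x\in\R^2$, which corresponds to the velocity $\phi_0(Fe^{iz}+U)$ and the pressure $P^w-\frac12(\phi_0F)^2$. For $r\le r_0$,
\begin{equation}\label{eq:f1}
f_1=R_1+R_0,\qquad R_1:=R+\La(\phi_0U),\qquad R_0:=-\La\big((1-\phi_0)Fe^{iz}\big).
\end{equation}
All spatial derivatives of $R_0$ are bounded uniformly in $t$. So $[R_0]\lesssim r$ by \eqref{eq:odd}.

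We have $\omega\simeq\tau^{-1}(1+y_0)^{-\theta}$ for $r\le\tau^{2/3}$, and $\omega\simeq r^{-3/2+\theta\kappa}$ for $r\ge\tau^{2/3}$. Thus, up to constant factors, $\omega$ decreases and $\omega d^2$ increases with $r$. We apply \eqref{eq:frac} to $\phi_0U$, with $\omega$ and $d$ evaluated at $x$. In the integral we use $\norm{U(x')}_X\lesssim\omega d^2/|x'|$ for $|x'|\le4d$, and $\norm{U(x')}_X\lesssim\omega|x'|$ for $|x'|\ge4d$. The second part converges because $\alpha>1$. Together with Lemma~\ref{lem:first}(a) we get $\norm{\nabla_H^kR_1}_X\lesssim\omega d^{1-\alpha-k}$ for $k\le1$. Using \eqref{eq:odd} for $y_0\le1$, we obtain
\begin{equation}\label{eq:R1}
\tau r^{\alpha-1}[R_1]\lesssim
\begin{cases}
\min\{y_0,\,y_0^{-\theta}\},& r\le\tau^{2/3},\\
\tau r^{-3/2+\theta\kappa},&\tau^{2/3}\le r\le r_0 .
\end{cases}
\end{equation}
This bound is still critical for $y_0\simeq1$. A second correction is needed there.

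\subsection{The second correction and blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K:=\tau^{-\eta}$, with a small $\eta>0$ chosen below. Put
\[
\phi_K:=\beta(2y_0/K)\big(1-\beta(Ky_0)\big),\qquad U_<:=\beta\Big(\frac{y_0}{2K}\Big)U,\qquad U_>:=\phi_0U-U_< .
\]
The function $\phi_K$ equals $1$ for $2/K\le y_0\le K/2$ and is supported in $\{1/K\le y_0\le K\}$. We decompose
\[
R_1=(1-\phi_K)R_1+\phi_K\La U_>-\delta_0^2\ell_0^{-2}g,\qquad g:=-\delta_0^{-2}\ell_0^2\,\phi_K\big(R+\La U_<\big).
\]
Call a field $h$ \emph{negligible} on a set if it satisfies there
\[
\tau r^{\alpha-1}[h]\lesssim\min\{y_0,K^{-\theta}\}.
\]
By \eqref{eq:R1}, $(1-\phi_K)R_1$ is negligible for $r\le\tau^{2/3}$. The field $U_>$ is supported in $\{y_0\ge2K\}$, and $\norm{U_>(x')}_X\lesssim\tau^{-1}K^{-\theta}|x'|$. Hence $\norm{\nabla_H\La U_>}_X\lesssim\tau^{-1}K^{-\theta}(K\ell_0)^{-\alpha}$ for $y_0\le K$. By \eqref{eq:odd}, $\phi_K\La U_>$ is negligible.

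We regard $g$ as a function of the core variables. By Lemma~\ref{lem:first}(b) and \eqref{eq:frac}, its derivatives of each order are bounded by a fixed power of $K$. For each $t$ let $\widehat U,\widehat P$ be given by Proposition~\ref{prop:lin}. The solution operator is linear and independent of $t$, so it commutes with $\tau\partial_t$ at fixed $y_0$. By Proposition~\ref{prop:lin}(b), there is an absolute constant $N$ such that
\begin{equation}\label{eq:Uhat}
|(y_0\partial_{y_0})^k\partial_z^j\widehat U|\lesssim K^Ny_0\qquad(y_0\ge1,\ \ j,k\le1).
\end{equation}
We put $M:=K^{(N+1)/(3/2-\alpha)}$ and
\[
U_2:=\delta_0^2\ell_0^{-1/2}\beta(y_0/M)\,\widehat U,\qquad P_2:=\delta_0^2\ell_0^{-1}\widehat P .
\]
The field $U_2$ is smooth and has zero flux. By \eqref{eq:comm},
\[
\cL_FU_2+\partial_rP_2=\delta_0^2\ell_0^{-2}g+R_2,
\]
where $R_2$ is supported in $\{M\le y_0\le2M\}$. There \eqref{eq:Uhat} and $\Phi\simeq y_0^{-1/2}$ give
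\[
[R_2]\lesssim\delta_0^2\ell_0^{-2}K^Ny_0^{-1/2}=\tau^{-1}r^{1-\alpha}K^Ny_0^{\alpha-3/2}\le\tau^{-1}r^{1-\alpha}K^{-1}.
\]
So $R_2$ is negligible.

The other terms created by $U_2$ are
\[
R_3:=\partial_tU_2+Q(U,U_2)+Q(U_2,U)+Q(U_2,U_2)+\La U_2 .
\]
In the core variables each of them carries at least the factor $\delta_0^3\ell_0^{-2}$. All but the last are supported in $\{y_0\le2M\}$. The last one decays like $y_0^{-2-\alpha}$, and its gradient like $y_0^{-3-\alpha}$. By Proposition~\ref{prop:lin}(b), Lemma~\ref{lem:first}(b), \eqref{eq:odd} and \eqref{eq:frac}, there is an absolute constant $N'\ge1$ with
\[
[U_2]\lesssim\delta_0^2\ell_0^{-1/2}M^{N'}\min\{y_0,y_0^{-2}\},\qquad [R_3]\lesssim\delta_0^3\ell_0^{-2}M^{N'}\min\{y_0,y_0^{-2}\}.
\]
We now choose
\[
\eta:=\frac{\kappa\,(3/2-\alpha)}{2N'(N+1)},\qquad\text{so that}\quad M^{N'}=\delta_0^{-1/2}.
\]
For small $T$ we then have $K\ge4$ and $4M\le\delta_0^{-2/3}$. Since $y_0=\delta_0^{-2/3}$ means $r=\tau^{2/3}$, the use of Lemma~\ref{lem:first}(b) was legitimate. Moreover,
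\[
\tau r^{\alpha-1}[R_3]\lesssim\delta_0^{1/2}\min\{y_0,1\},\qquad \delta_0^{1/2}\le K^{-1}.
\]
So $R_3$ is negligible everywhere. Also $[U_2]\lesssim\delta_0F$.

We define
\[
v:=\phi_0\big(Fe^{iz}+U\big)+U_2,\qquad P:=-\tfrac12(\phi_0F)^2+P^w+P_2 .
\]
Both are smooth for $t<T$ and are supported in $\{r\le2r_0\}$, and $v$ has zero flux. For $r\le r_0$ the corresponding force is
\[
f=(1-\phi_K)R_1+\phi_K\La U_>+R_2+R_3+R_0 .
\]
Let $0<\eps\le\eta\theta/4$. Since $\kappa\ge\frac23(3/2-\alpha)$, this includes the value of $\eps$ in the theorem if $c$ is small. As $y_0\le r/\tau$, the negligible terms satisfy
\[
\tau r^{\alpha-1}[h]\lesssim y_0^\eps K^{-\theta/2}\le r^\eps\tau^{-\eps+\eta\theta/2}\le(\tau r)^\eps .
\]
For $\tau^{2/3}\le r\le r_0$ we use \eqref{eq:R1} and $\eps\le\theta\kappa/4$ to get
\[
\tau r^{\alpha-1}[R_1]\lesssim(\tau r^{-3/2})^\eps r^{\theta\kappa}\le(\tau r)^\eps .
\]
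Together with $[R_0]\lesssim r$ this proves the bound in (a) for $r\le r_0$.

By Lemma~\ref{lem:first}(a) and \eqref{eq:scales}, $\norm v_X\lesssim r^{-1/2}$. So $v$ is bounded in $L^1(\R^2;X)$. For $r\ge r_0/2$ the quantity $\vt$ is bounded below. There $v$, $\partial_tv$, $P$ and their spatial derivatives are bounded uniformly in $t$, by Lemma~\ref{lem:profile}(b), Proposition~\ref{prop:wake} and \eqref{eq:Uc}. By \eqref{eq:frac}, $[f]$ is bounded for $r_0\le r\le1$.

Finally we periodize $v$ and $P$. The translates have disjoint supports. So the only change of $f$ in the unit square centered at the origin is the sum of $\La v(\cdot+n)$ over $n\in\mathbb Z^2\setminus\{0\}$. This sum is odd in $x$. Its gradient is bounded in $X$, because $v$ is bounded in $L^1(\R^2;X)$. By \eqref{eq:odd} it satisfies the bound in (a). This proves (a).

The first estimate in (b) follows from $|U|\lesssim\delta^{1/3}F$ and $|U_2|\lesssim\delta_0F$. The constants in these two bounds do not depend on $r_0$. For small $r_0$ and $T$ we therefore have $|v|\simeq F\simeq r(r+\ell_0)^{-3/2}$ for $r\le r_0$. Since $v$ is bounded for $r\ge r_0$, we also get $\norm{v(t)}_{L^\infty}\simeq\ell_0^{-1/2}$.
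\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} with some $p>2/(\alpha-1)$. Choose $q>1$ with $q(1-\eps)<1$, and $s\in(2/(\alpha-1),p]$ with $2/s>\alpha-1-\eps$. Then $|x|^{1-\alpha+\eps}\in L^s(\T^2)$ and $|x|^{-\alpha+\eps}\in L^{2s/(s+2)}(\T^2)$, which gives \eqref{eq:class}. By Theorem~\ref{thm:main}(b), $\norm{v(t)}_{L^4}^4\gtrsim\log(r_0/\ell_0)\to\infty$.

For the last assertion take $p=2$. If $\alpha$ is close to $1$, then $\gamma:=1-\alpha+\eps\in(0,1/2)$. Theorem~\ref{thm:main}(a) bounds $f(t)$ in $C^\gamma(\T^2;X)\subset C^\gamma(\overline\Omega)$ by $C(T-t)^{-1+\eps}$.
\end{proof}

\subsection{A priori bounds}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
(a) This is the $L^4$-version of the estimate of Cao and Titi, compare \cite{CT,CLT}. The gradient part of $\overline f$ is bounded in $L^4$ by $C\norm f_{L^4}$, and we absorb it into the pressure. Then $-\Delta_HP=\dv_H\dv_H\overline{v\otimes v}$. We normalize $P$ to have mean zero and put $e:=\overline{|v|^2}$. Then $\norm P_{L^3}\le C\norm e_{L^3}$. Let $\mathcal D:=\norm{|v|\,|\nabla_Hv|}_{L^2}^2$. Testing \eqref{eq:PE} with $|v|^2v$ gives
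\[
\frac14\frac{d}{dt}\norm v_{L^4}^4+\mathcal D\le C\mathcal D^{1/2}\norm e_{L^3}^{3/2}+C\norm f_{L^4}\norm v_{L^4}^3 .
\]
On $\T^2$ we have $\norm e_{L^3}^3\le C\norm e_{L^2}^2\norm e_{H^1}$. Also $\norm{\nabla_He}_{L^2}^2\le C\mathcal D$ and $\norm e_{L^2}^2\le C\norm v_{L^4}^4$. By Young's inequality,
\[
\frac{d}{dt}\norm v_{L^4}^4\le C\big(1+\norm e_{L^2}^2+\norm f_{L^4}\big)\big(1+\norm v_{L^4}^4\big).
\]
Ladyzhenskaya's inequality at each height gives $\norm e_{L^2}\le C\norm v_{L^2}(\norm v_{L^2}+\norm{\nabla_Hv}_{L^2})$. By the energy equality this lies in $L^2(0,T)$. Gronwall's inequality proves (a).

(b) Let $\varphi$ solve $\partial_t\varphi+(v,w(v))\cdot\nabla\varphi+\La\varphi=h$. Then
\begin{equation}\label{eq:scalar}
\norm{\varphi(t)}_{L^m}\le\norm{\varphi(0)}_{L^m}+\int_0^t\norm h_{L^m}\,dt'\qquad(1<m<\infty),
\end{equation}
because the drift is solenoidal and tangent to the boundary, and $e^{-t\La}$ is a contraction on $L^m$. Averaging \eqref{eq:PE} over the variable on which $v$ does not depend, we may assume that $f$ and $P$ do not depend on it either. The mean of $v$ over $\Omega$ stays bounded.

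If $v$ is independent of $z$, we apply \eqref{eq:scalar} to $\partial_1v_2-\partial_2v_1$ with $m=2s/(s+2)$. The Calder\'on-Zygmund and Sobolev inequalities then bound $v$ in $L^s$. If $v$ is independent of $x_2$, we apply \eqref{eq:scalar} with $m=s$ to $v_2$ and to $\partial_zv_1$. In this case $\overline{v_1}$ is constant in space, so Poincar\'e's inequality in $z$ bounds $v_1$ in $L^s$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The construction uses three properties of the profile. The monotonicity of $G$ makes every interior streamline come from far away and return there. The core can therefore be steered from the distance $\tau^{2/3}$, which is much larger than its radius $\tau^{1/\alpha}$. The vanishing of $S$ near the axis keeps the first correction smooth at the stagnation points. The condition $\int SG\,dr=0$ says that the force in \eqref{eq:Feq} does no work. It is the source of the cancellation \eqref{eq:moments}, without which the flux of the wake would be too large.

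The restriction $\alpha<3/2$ is the condition $\kappa>0$, under which the singularity $|x|^{-1/2}$ has infinite Reynolds number. The energy allows singularities $|x|^{-\gamma}$ with any $\gamma<1$, and the identity \eqref{eq:helical} holds for every profile. This suggests that the true threshold is $\alpha=2$, but we have no proof. For $\gamma>1/2$, a formal count shows that the flux caused by the nonlinearity of the wake is no longer of the size allowed in \eqref{eq:Uc}.

It also remains open whether the force can be made smooth up to the blow-up time, or removed. Within the present approach, a first step would be a profile for which $U_1$ has zero flux, so that no steering is needed at leading order.

\end{document}
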